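\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\DeclareMathOperator{\rk}{rk}

\title[Sandpiles with a clock]{Sandpiles with a clock.\\ Parallel update on the square lattice is $\PP$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bak--Tang--Wiesenfeld sandpile is the cellular automaton on $\Z^2$ in which every site with at least four grains sends one grain to each neighbor. We prove that it is $\PP$-complete to decide whether a given site topples at a given time, in the avalanche caused by adding one grain to a stable configuration. This settles the timed prediction problem on the square lattice. Deciding whether the avalanche has ended by a given time is $\PP$-complete as well.

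On the torus, with time written in binary, timed prediction is $\PSPACE$-complete. On the whole plane, the sandpile simulates every two-dimensional cellular automaton.

The removal lemma of Chan and Levine controls the lag between two executions of an abelian network. They bound the lag to show that the firing rate is an invariant. We show that a lag of two time steps can carry an arbitrary computation.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{sandpile} on $\Z^2$ assigns a number of grains to each site, and a site with at least four grains may \emph{topple} by sending one grain to each of its neighbors \cite{BTW}. Under \emph{parallel update}, all such sites topple at every time step.

\subsection{The story so far}
Moore and Nilsson \cite{MN} asked how hard it is to find the final state of a sandpile. They proved that the problem is in $\NC$ in dimension one and $\PP$-complete in dimension three and higher, and they left dimension two open. The survey \cite{FP} covers the next twenty years of work on it.

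The hardness proof builds a circuit out of fuses, and a fuse carries the value $1$ if it burns. In the plane these fuses would have to cross. Gajardo and Goles \cite{GG} proved that the square lattice has no crossing gate for them; see \cite{CLP} for recent work on such gates. The same gap appears on infinite lattices. Cairns \cite{Cairns} proved that halting is undecidable for periodic sandpiles on $\Z^3$ with finitely many extra grains, and conjectured that it is decidable in the plane.

\subsection{Putting time back}
The questions above have the same answer for every order of toppling. In the language of Chan and Levine \cite{CL}, they are \emph{atemporal}. The usual prediction problem for a cellular automaton is different: it asks for the state of a given site at a given time. The duration of an avalanche, a standard observable of the model, also refers to the clock.

Goles and Margenstern \cite{GM97} encoded bits in the relative timing of signals, and showed that parallel update is universal on a graph built for the purpose. For sandpiles on $\Z^2$, Concha-Vega and Perrot \cite{CP} formulated the \emph{timed prediction problem} and proved it $\PP$-complete for certain nonplanar neighborhoods. They also showed that planar neighborhoods have no timed crossover gate of the kind used in their reductions. This left the original model open.

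Hardness is known for some neighboring models. These include fungal automata, in which horizontal and vertical transfers of grains take turns \cite{MW,GMRRW}, and the two-dimensional majority rule \cite{MR}.

\subsection{One avalanche}
A configuration is \emph{stable} if every site has at most three grains. In a finite box, grains that cross the boundary are lost.

\begin{theorem}\label{thm:P}
Given a stable configuration on a square box, a site at which one grain is added at time $0$, a site $z$, and a time $t$ in unary, each of the following questions about parallel update is $\PP$-complete under logspace reductions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Timed prediction)} Does $z$ topple at time $t$?
\item \textup{(Duration)} Is the configuration at time $t$ stable?
\end{enumerate}
\end{theorem}

Part (i) is proved in \S\ref{ss:timed} and part (ii) in \S\ref{ss:duration}. The proofs also apply to finitely supported configurations on $\Z^2$.

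\subsection{The torus and the plane}
On a torus no grains are lost, and a single avalanche can run forever.

\begin{theorem}\label{thm:PSPACE}
On the torus $\Z_N\times\Z_N$, with $t$ written in binary, the timed prediction problem of Theorem~\ref{thm:P}\textup{(i)} is $\PSPACE$-complete.
\end{theorem}

\begin{theorem}\label{thm:universal}
Let $\mathcal A$ be a cellular automaton on $\Z^2$ with finite alphabet $\Sigma$. There are positive integers $L,Q,\ell$, sites $r_a$ for $a\in\Sigma$, and an encoding $c\mapsto\sigma^c\in\{0,\dots,4\}^{\Z^2}$ of the configurations of $\mathcal A$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Shifting $c$ by $y$ shifts $\sigma^c$ by $Ly$, and $\sigma^c(v)$ depends only on the cells of $c$ within a bounded distance of $v/L$.
\item Cell $y$ of $\mathcal A^f(c)$ is in state $a$ if and only if, starting from $\sigma^c$, the site $r_a+Ly$ topples at time $\ell+fQ$.
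\end{enumerate}
In particular, there are a doubly periodic sandpile, a site and an arithmetic progression for which it is undecidable, given a finite modification of the sandpile, whether that site topples at some time in the progression.
\end{theorem}

Theorem~\ref{thm:PSPACE} is proved in \S\ref{ss:timed}, and Theorem~\ref{thm:universal} in \S\ref{s:plane}. All three theorems concern time. They do not decide the atemporal problem of Moore and Nilsson, or the conjecture of Cairns.

\subsection{Proof ideas}
Chan and Levine treat an update rule as one legal execution among many, and compare executions by their removal lemma \cite[\S4.1]{CL}. That lemma extends the exchange property of Bj\"orner, Lov\'asz and Shor \cite{BLS}. In \cite[\S6.1]{CL} they follow the lag between two executions from step to step, and deduce that the two have the same firing rate.

We put the computation into a similar lag. We fix a schedule in which every site topples once in each period of $p$ steps. An elementary case of the removal lemma shows that parallel update is never more than two steps behind this schedule. A site carries the bit $1$ if it topples on time, and $0$ if it topples two steps late. A neighbor that is scheduled at least three steps earlier can never hold a site up, so it does not affect the bit. This lets most of the lattice act as an insulator, even though every site keeps toppling.

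Since a wire is used once in every period, it carries a stream of bits. We run an entire nonplanar circuit on a single wire by giving each of its gates a time slot. No two signals ever cross in the plane, so the obstructions of \cite{GG,CP} do not apply.

Several ingredients are borrowed. Storing a bit in a delay goes back to \cite{GM97}. Away from the OR gates, our sandpile evolves by the edge reversal rule of Barbosa and Gafni \cite{BG}; see also \cite{BLS}. Letting two signals take turns at a crossing is the traffic light method of Goles and Montealegre \cite{GM15}.

Section~\ref{s:review} reviews legal executions. Section~\ref{s:sim} proves a simulation theorem, which Sections~\ref{s:one} and~\ref{s:plane} apply.

\subsection{Summary of notation}\mbox{}\smallskip

\begin{tabular}{ll}
$\N$ & the set $\{0,1,2,\dots\}$\\
$|v|$, $\|v\|$ & the $\ell^1$ and $\ell^\infty$ norms of $v\in\Z^2$\\
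$\Delta u(v)$ & $\sum_{w\sim v}u(w)-4u(v)$\\
$(v,k)$ & an event: the $(k+1)$st toppling of $v$\\
$T(v,k)$ & its time under parallel update (\S\ref{s:review})\\
$x_k(v)$ & the value of $v$ in cycle $k$ (Def.~\ref{def:circuit})\\
$\lambda,\ell,p$ & the scale, the unit of delay, and the period (Thm.~\ref{thm:sim})\\
$S$, $\tau$ & the skeleton and the phase function (\S\ref{ss:skeleton}, \S\ref{ss:phase})\\
$s(v,k)$ & the scheduled time $\tau(v)+kp$\\
$\theta(v,k)$ & the scheduled time plus the intended lag (\S\ref{ss:timetable})
\end{tabular}

\section{Review of legal executions}\label{s:review}

This section records the comparison principles that we need. A \emph{configuration} is a function $\sigma\colon\Z^2\to\Z$, and $v$ is \emph{unstable} if $\sigma(v)\ge4$. Parallel update is given by
\[
u_0=0,\qquad \sigma_t=\sigma+\Delta u_t,\qquad u_{t+1}=u_t+\one\{\sigma_t\ge4\}.
\]
A site \emph{topples at time $t$} if it is unstable in $\sigma_t$. We write $T(v,k)$ for the time of the $(k+1)$st toppling of $v$, or $\infty$ if there is none.

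The removal lemma \cite[Lemma~4.2]{CL} says the following for sandpiles. Take a legal sequence of topplings for $\eta$, and delete the first $\nu(v)$ occurrences of each site $v$. What remains is legal for $\eta+\Delta\nu$. We use it one time step at a time, in a form that also holds on an infinite lattice.

\begin{lemma}[Removal lemma]\label{lem:removal}
Let $W$ be a set of unstable sites of $\eta$, and let $\nu\colon\Z^2\to\N$. Every site of $W$ at which $\nu$ vanishes is unstable in $\eta+\Delta\nu$.
\end{lemma}

\begin{proof}
If $\nu(v)=0$, then $\Delta\nu(v)\ge0$.
\end{proof}

\begin{definition}[Timetable]
A \emph{timetable} gives each site $v$ a finite or infinite sequence of times $0\le\theta(v,0)<\theta(v,1)<\cdots$. Let $N_t(v)$ be the number of these times that are less than $t$. The timetable is \emph{legal} for $\sigma$ if $v$ is unstable in $\sigma+\Delta N_t$ whenever $t=\theta(v,k)$.
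\end{definition}

\begin{lemma}[Comparison]\label{lem:compare}
Let $\sigma$ be a configuration.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\theta$ is legal for $\sigma$, then $T\le\theta$ wherever $\theta$ is defined.
\item If $\sigma'\le\sigma$ has toppling times $T'$, then $T\le T'$.
\item \textup{(Least action \cite{FLP})} If $g\colon\Z^2\to\N$ and $\sigma+\Delta g$ is stable, then $u_t\le g$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We show by induction that the lag $\nu_t=u_t-N_t$ is nonnegative. Suppose $v$ is due to topple at time $t$ and $\nu_t(v)=0$. Lemma~\ref{lem:removal} with $\eta=\sigma+\Delta N_t$ shows that $v$ is unstable in $\sigma_t$. Hence $\nu_{t+1}\ge0$.

(ii) The finite values of $T'$ form a legal timetable for $\sigma$.

(iii) Suppose $u_t\le g$. If $v$ topples at time $t$ and $u_t(v)=g(v)$, then Lemma~\ref{lem:removal} makes $v$ unstable in $\sigma+\Delta g$, which is impossible. Hence $u_{t+1}\le g$.
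\end{proof}

\section{Computing in the lag}\label{s:sim}

In this section we turn a planar circuit with memory into a sandpile.

\subsection{Circuits and sketches}

\begin{definition}[Circuit]\label{def:circuit}
A \emph{circuit} is a directed graph, possibly infinite, whose edges are called \emph{wires} and whose nodes are of the following kinds.
\begin{itemize}
\item An AND or OR \emph{gate} has two incoming wires and at most one outgoing wire.
\item A \emph{copy gate} has one incoming wire and at most two outgoing wires.
\item A \emph{register} has one incoming wire, at most one outgoing wire, and an \emph{initial bit}.
\end{itemize}
A circuit comes with a \emph{rank} $\rk(v)\in\{0,\dots,h\}$ for each node, where $h\ge1$. Registers have rank $0$, and $\rk(u)<\rk(v)$ whenever a wire goes from $u$ to a gate $v$.

Each node has a value $x_k(v)\in\{0,1\}$ in each \emph{cycle} $k\in\N$. A gate computes its value from those of its predecessors in the same cycle. A register $r$ with predecessor $u$ has its initial bit as $x_0(r)$, and $x_k(r)=x_{k-1}(u)$ for $k\ge1$.
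\end{definition}

\begin{definition}[Sketch]
A \emph{sketch} of a circuit is a drawing without crossings in which nodes are sites of $\Z^2$ and wires are lattice paths, together with an \emph{ignition forest}. This is a rooted forest in $\Z^2$ whose leaves are the registers, and which is otherwise disjoint from the drawing. The sketch has \emph{span} at most $C$ if every wire, and every path from a root to a leaf, has length at most $C$.
\end{definition}

The main result of the section is the following.

\begin{theorem}[Simulation theorem]\label{thm:sim}
Consider a circuit with ranks at most $h$ and a sketch of span at most $C$. Put
\[
\lambda=240\,C(h+1),\qquad \ell=2C\lambda,\qquad p=(h+1)\ell .
\]
There is a configuration $\sigma\colon\Z^2\to\{0,\dots,4\}$ with these properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The unstable sites of $\sigma$ are the sites $\lambda\rho$, where $\rho$ is a root.
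\item For each register $r$, the site $\lambda r$ topples exactly at the times
\[
\ell+kp+2\bigl(1-x_k(r)\bigr),\qquad k\in\N .
\]
\item The construction commutes with translations. If the sketch is doubly periodic apart from its initial bits, then $\sigma(v)$ depends only on the initial bits within a bounded distance of $v/\lambda$. If the sketch is finite, or repeats a finite sketch periodically, then $\sigma(v)$ is computable in logarithmic space, with coordinates and ranks given in unary.
\end{enumerate}
\end{theorem}

The proof takes four lemmas. Throughout, $\lambda\ge480$, the numbers $\lambda,\ell,p$ are even, and $\ell\le p/2$.

\subsection{The skeleton}\label{ss:skeleton}

\begin{lemma}\label{lem:skeleton}
The sketch can be redrawn as a subgraph $S$ of $\Z^2$, with each node or root $v$ moved to $\lambda v$, so that:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item a wire from $u$ to $v$ has length $(\rk(v)-\rk(u))\ell$ if $v$ is a gate, and length $p-\rk(u)\ell$ if $v$ is a register;
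\item the ignition path from a root to a register $r$ has length $\ell+2(1-x_0(r))$;
\item two sites of $S$ at lattice distance $d\le2$ are joined by a path of length $d$ in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Dilate the sketch by $\lambda$. Every path in (S1) and (S2) now has even length at most $C\lambda$, and its required length is even and lies in $[\ell,p]$. So it must be lengthened by some even number $2m$ with $C\lambda\le 2m\le p=\lambda^2/120$.

We make this correction in the middle third of the last dilated edge of the path. That edge belongs to no other such path. A \emph{tooth} of height $a$ goes $a$ steps away from the edge, three steps parallel to it, $a$ steps back, and three steps along it. Teeth point up from horizontal edges and left from vertical ones. A tooth adds $2a$ to the length.

Use $q=\lceil 4m/\lambda\rceil\le\lambda/60$ consecutive teeth, of heights $\lfloor m/q\rfloor$ or $\lceil m/q\rceil$ with sum $m$. They fit in the middle third, and their heights lie between $3$ and $\lambda/4$. Teeth on different edges are at least $\lambda/6$ apart. Any two straight segments of $S$ either meet or are at distance at least $3$, which gives (S3).
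\end{proof}

We call $S$ the \emph{skeleton}, and from now on we identify nodes and roots with their sites in $S$. The nodes and the sites on wires are \emph{circuit sites}. The other sites of $S$ are \emph{ignition sites}. The sites outside $S$ form the \emph{bulk}. An interior site of a wire from $u$ is given the value $x_k(u)$ in cycle $k$.

\subsection{The phase function}\label{ss:phase}

Define $\tau$ on $S$ as follows.
\begin{itemize}
\item An ignition site at distance $i$ from its root along the forest has $\tau=i-2$.
\item A node $v$ has $\tau(v)=(\rk(v)+1)\ell$.
\item An interior site $i$ steps along a wire from $u$ has $\tau=\tau(u)+i$.
\end{itemize}
Orient the edges of $S$ along the wires and away from the roots. By (S1) and (S2), the increment of $\tau$ along an oriented edge is
\begin{equation}\label{eq:incr}
\begin{cases}
1+2x_0(r)&\text{on the ignition edge into a register $r$,}\\
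1-p&\text{on the last edge of a wire into a register,}\\
1&\text{on every other edge.}
\end{cases}
\end{equation}
The values of $\tau$ on $S$ lie in $[-2,\ell+p-1]$. In particular,
\begin{equation}\label{eq:range}
\tau(v)-\tau(c)\le \tfrac32p+1+|v-c|\qquad(v,c\in S).
\end{equation}
The term $|v-c|$ is not needed yet, but it will be in \S\ref{ss:duration}. Put $D=p-7$, and extend $\tau$ to the bulk by
\begin{equation}\label{eq:bulk}
\tau(b)=\min_{c\in S}\bigl(\tau(c)+D\,|b-c|\bigr).
\end{equation}

\begin{lemma}\label{lem:phase}
The function $\tau$ has the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item If $v\sim w$, then $|\tau(v)-\tau(w)|$ is odd and at most $p-1$.
\item A site has a neighbor with smaller $\tau$ if and only if it is not a root.
\item If $v\in S$, $w\sim v$ and $\tau(w)\equiv\tau(v)-1\pmod p$, then $w\to v$ is an oriented edge of $S$.
\end{enumerate}
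\end{lemma}

\begin{proof}
Nodes and roots have even coordinates and even $\tau$, and $D$ is odd. So $\tau(v)$ has the parity of $|v|$ everywhere, and neighboring values differ by an odd number.

Neighbors in the bulk have values that differ by at most $D$. Neighbors in $S$ are joined by an edge of $S$, by (S3). For such pairs, (P1) and (P3) follow from \eqref{eq:incr}.

Now let $v\in S$ be adjacent to a bulk site $b$. Then $\tau(b)-\tau(v)\le D$. Let $c$ attain the minimum in \eqref{eq:bulk}. If $|b-c|\ge2$, then \eqref{eq:range} and $|v-c|\le|b-c|+1$ give
\begin{equation}\label{eq:far}
\tau(b)-\tau(v)\ge (D-1)|b-c|-\tfrac32p-2\ge\tfrac p2-18>0 .
\end{equation}
If $|b-c|=1$, then either $c=v$, or $c$ and $v$ are joined by two edges of $S$. In the latter case $\tau(v)-\tau(c)$ is a sum of two numbers from $\{\pm1,\pm3,\pm(p-1)\}$, and by \eqref{eq:range} it is not $2(p-1)$. So $\tau(v)-\tau(c)$ is at most $6$ or lies in $[p-4,p+2]$. In all cases,
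\[
\tau(b)-\tau(v)\in[-9,-3]\cup[1,p-7].
\]
This completes (P1) and (P3).

For (P2), the roots attain the global minimum $-2$. Every other site of $S$ has an incoming edge with positive increment. Finally, let $b$ be a bulk site with minimizer $c$, and let $w$ be a neighbor of $b$ that is closer to $c$. If $w=c$ or $w$ is in the bulk, then $\tau(w)\le\tau(b)-D$. Otherwise $w\in S$ and $|b-c|\ge2$, so $\tau(w)<\tau(b)$ by \eqref{eq:far}.
\end{proof}

Our sandpile is
\begin{equation}\label{eq:sigma}
\sigma(v)=\#\{w\sim v:\tau(w)>\tau(v)\}+\one\{v\text{ is an OR gate}\}.
\end{equation}

\subsection{A legal timetable}\label{ss:timetable}

The \emph{scheduled time} of an event $E=(v,k)$ is $s(E)=\tau(v)+kp$. For each neighbor $w$ of $v$, let
\[
\kappa_w=\begin{cases}k&\text{if }\tau(w)<\tau(v),\\ k-1&\text{if }\tau(w)>\tau(v).\end{cases}
\]
If $\kappa_w\ge0$, we call $F=(w,\kappa_w)$ a \emph{prerequisite} of $E$. By (P1) it is the last event at $w$ scheduled before $E$, and the \emph{gap} $s(E)-s(F)$ is odd. In turn, $E$ is a prerequisite of $(w,\kappa_w+1)$.

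Suppose that each site $w$ has toppled $N(w)$ times, with $N(v)=k$. Then \eqref{eq:sigma} gives
\begin{equation}\label{eq:height}
(\sigma+\Delta N)(v)-4=\one\{v\text{ is an OR gate}\}+\sum_{w\sim v}e_w,
\qquad e_w=N(w)-\kappa_w-1 .
\end{equation}
Here $e_w\ge0$ means that the prerequisite at $w$ has occurred or does not exist. Likewise $e_w\ge1$ means that $(w,\kappa_w+1)$ has occurred.

Define
\[
\theta(v,k)=s(v,k)+
\begin{cases}
2(1-x_k(v))&\text{if $v$ is a circuit site,}\\
2&\text{if $v$ is in the bulk,}\\
2&\text{if $v$ is an ignition site and $k=0$,}\\
0&\text{if $v$ is an ignition site and $k\ge1$.}
\end{cases}
\]
These times are nonnegative and strictly increasing in $k$, and $s\le\theta\le s+2$.

Call an event \emph{controlled} if it is at a circuit site, or if it is the first event at an ignition site. The first event at a root has $\theta=0$. Every other controlled event $(v,k)$ has one or two \emph{triggers}:
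\begin{itemize}
\item if $v$ is a gate or an interior site of a wire, the events $(w,k)$ with $w\to v$;
\item if $v$ is a register and $k\ge1$, the event $(w,k-1)$, where $w$ precedes $v$ on its incoming wire;
\item if $v$ is a register or an ignition site and $k=0$, the event $(w,0)$, where $w$ is the parent of $v$ in the forest.
\end{itemize}
Triggers are controlled, and they are prerequisites. By \eqref{eq:incr} and the definition of the values $x_k$,
\begin{equation}\label{eq:trigger}
\theta(E)=1+
\begin{cases}
\min\{\theta(F):F\text{ a trigger of }E\}&\text{at an OR gate,}\\
\max\{\theta(F):F\text{ a trigger of }E\}&\text{elsewhere.}
\end{cases}
\end{equation}
In the third kind of trigger, $\theta(v,0)$ is simply the distance from the root to $v$ in the forest. For a register this is the content of (S2).

\begin{lemma}\label{lem:legal}
Let $F$ be a prerequisite of $E$. Then $\theta(F)<\theta(E)$, unless $E$ is at an OR gate whose two inputs have different values and $F$ is the later trigger. In that case $\theta(F)=\theta(E)+1$.

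Consequently, $\theta$ is legal for $\sigma$, and $T\le\theta$.
\end{lemma}

\begin{proof}
If the gap is at least $3$, then $\theta(F)\le s(F)+2<s(E)\le\theta(E)$. If $E$ is in the bulk, then $\theta(F)\le s(F)+2<s(E)+2=\theta(E)$.

So suppose that $E=(v,k)$ with $v\in S$, and that the gap is $1$. By (P3), $F$ is at a site $w$ with $w\to v$. If $F$ is a trigger, the claim follows from \eqref{eq:trigger}, since the two triggers of an OR gate have times that differ by $0$ or $2$. If $F$ is not a trigger, then $w$ is an ignition site and $F=(w,k)$ with $k\ge1$. Hence $\theta(F)=s(F)<\theta(E)$.

Now evaluate \eqref{eq:height} at time $\theta(E)$ of the timetable. Every term $e_w$ is nonnegative, except possibly one term at an OR gate. That term equals $-1$, because successive events at a site are at least $p-2$ steps apart. So $v$ is unstable, and $\theta$ is legal. The last claim is Lemma~\ref{lem:compare}(i).
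\end{proof}

\subsection{The circuit cannot run ahead}

The bulk and the ignition forest may topple earlier than $\theta$ prescribes. The next lemma shows that this does not disturb the circuit.

\begin{lemma}\label{lem:exact}
For every event $E$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $E$ is controlled, then $T(E)=\theta(E)$;
\item if $E$ is not at an OR gate, then $T(F)<T(E)$ for every prerequisite $F$ of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $t=T(E)$, which is at most $\theta(E)$ by Lemma~\ref{lem:legal}. Let $E=(v,k)$, and apply \eqref{eq:height} with $N=u_t$. Its left side is nonnegative.

Suppose first that $e_w\ge1$ for some neighbor $w$. Then $E'=(w,\kappa_w+1)$ occurred before its prerequisite $E$. By (b) for $E'$, the site $w$ is an OR gate. By (a) for $E'$,
\[
\theta(E')=T(E')<t\le\theta(E).
\]
Lemma~\ref{lem:legal} now shows that $E$ is a trigger of $E'$ and that $\theta(E)=\theta(E')+1$. Hence $t=\theta(E)$, which is (a). Moreover, $v$ is an interior site of a wire. So every prerequisite $F$ of $E$ satisfies $T(F)\le\theta(F)<\theta(E)=t$, which is (b).

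Suppose instead that all $e_w\le0$. Then they all vanish, except possibly one of them if $v$ is an OR gate. This gives (b). If $E$ is the first event at a root, then $t=0=\theta(E)$. If $E$ is any other controlled event, then all of its triggers occurred before time $t$, or at least one did if $v$ is an OR gate. By induction these occurred at their times $\theta$. So \eqref{eq:trigger} gives $\theta(E)\le t$, and (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
An OR gate has two neighbors with smaller $\tau$, one on each incoming wire. Together with (P2) and \eqref{eq:sigma}, this gives (i). Part (ii) is Lemma~\ref{lem:exact}(a) at the registers, where $\tau=\ell$.

For (iii), the initial bit of a register affects only the last dilated edge of its ignition path. The values of $\tau$ on $S$ differ by less than $2D$, so a minimizer in \eqref{eq:bulk} is at most one step farther from $b$ than the nearest site of $S$. This proves locality. For a finite sketch, the sites of $S$ and their phases can be listed in logarithmic space, and \eqref{eq:bulk} and \eqref{eq:sigma} can be evaluated from that list. For a periodic repetition, only boundedly many copies need to be listed.
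\end{proof}

\section{A single avalanche}\label{s:one}

In this section we prove Theorems~\ref{thm:P} and~\ref{thm:PSPACE}. To start from one grain we need a sketch with one root, so a single tree must reach all the registers without crossing a wire.

\subsection{Many bits on one wire}

Let $F\colon\{0,1\}^n\to\{0,1\}^n$ be given by a \emph{monotone program} of length $M\ge2n$. This is a list of values $y_0,\dots,y_{M-1}$. The first $n$ are the inputs, each later one is the AND or OR of two earlier ones, and the last $n$ are the outputs. No planarity is assumed.

\begin{lemma}\label{lem:bus}
From $F$ and $a\in\{0,1\}^n$ one can construct, in logarithmic space, a circuit, a sketch with one root, and a register $r$, such that $x_{fM}(r)$ is the first coordinate of $F^f(a)$ for every $f\in\N$. No part of the sketch lies to the right of $r$.
\end{lemma}

\begin{proof}
Write each cycle as $k=fM+j$ with $0\le j<M$, and call it \emph{slot} $j$ of \emph{frame} $f$. A \emph{mask} is a directed loop of $M$ registers and one copy gate. By the choice of its initial bits, the copy gate can emit any $M$-periodic stream. Let $\mu_j$ be the stream that equals $1$ exactly in slot $j$.

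For $i<j$ and $d=j-i$, consider three kinds of \emph{stage}. Each turns an input stream $X$ into an output stream $Y$:
\begin{align*}
\textsc{clear}(j)\colon\quad &Y(k)=X(k)\wedge\neg\mu_j(k),\\
\textsc{or}(j,i)\colon\quad &Y(k)=X(k)\vee\bigl(X(k-d)\wedge\mu_j(k)\bigr),\\
\textsc{and}(j,i)\colon\quad &Y(k)=X(k)\wedge\bigl(X(k-d)\vee\neg\mu_j(k)\bigr).
\end{align*}
The streams $\mu_j$ and $\neg\mu_j$ come from a mask belonging to the stage. In the last two kinds, a copy gate splits $X$, and one branch passes through $d$ registers. An inner gate combines this branch with the mask, and an outer gate produces $Y$.

In every frame, these stages replace slot $j$ by $0$, by its OR with slot $i$, or by its AND with slot $i$. They leave all other slots unchanged. The initial bits of the $d$ registers are never used, because $i<j$.

Connect stages in series as follows. For $j=n,\dots,M-1$ in turn, if $y_j=y_i\vee y_{i'}$, use $\textsc{clear}(j)$, $\textsc{or}(j,i)$, $\textsc{or}(j,i')$. If $y_j=y_i\wedge y_{i'}$, replace the third stage by $\textsc{and}(j,i')$. If the first $n$ slots of a frame hold a vector $a'$ at the input of this chain, then its last $n$ slots hold $F(a')$ at the output.

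Feed the output back to the input through $n$ registers, the last of which is $r$. This moves the last $n$ slots of each frame to the first $n$ slots of the next. Choose the initial bits so that $r$ emits $a$ in cycles $0,\dots,n-1$. By induction, $r$ emits $F^f(a)$ in the first $n$ slots of frame $f$.

It remains to draw the circuit. List the nodes stage by stage, followed by the $n$ feedback registers. Within a stage, use the following order, omitting the parts that are absent:
\begin{center}
copy gate, delay registers, mask registers, mask copy gate, inner gate, outer gate.
\end{center}
The position of a gate in the list serves as its rank. Each wire joins two positions, and any two of the resulting intervals are nested or have disjoint interiors.

Place the $i$th node at $(4i,0)$. It has at most three wires. Give them the ports $(4i-1,0)$, $(4i,0)$, $(4i+1,0)$ in the following order: first the wires whose other end is to the left, shortest first, and then those whose other end is to the right, longest first. Draw each wire from its node to its port, up, across, and down to its other port and node. Let its height equal the distance between its two ports. These paths do not cross.

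The ignition tree has root $(0,-1)$. It runs along the row below the nodes as far as $r$, with one edge up to each register. The register $r$ is last in the list and does not use its right port.
\end{proof}

\subsection{Timed prediction}\label{ss:timed}

\begin{proof}[Proof of Theorem~\ref{thm:P}\textup{(i)}]
Both problems in Theorem~\ref{thm:P} are in $\PP$, by direct simulation. For hardness we reduce from the monotone circuit value problem, which is $\PP$-complete \cite{Gold}. Write an instance as a monotone program $F$ with input $a$, in which all $n$ outputs equal the output of the instance.

Apply Lemma~\ref{lem:bus} and Theorem~\ref{thm:sim}. The configuration $\sigma$ is a stable configuration plus one grain. The site $z=\lambda r$ topples at time $t=\ell+Mp$ if and only if $x_M(r)=1$, that is, if and only if the instance has value $1$.

The number $t$ is polynomial in the size of the instance. The height of $z$ at time $t$ depends only on the initial heights within distance $t$. So we may restrict $\sigma$ to the box of radius $t+1$ about $z$, which contains the root.
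\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PSPACE}]
Direct simulation uses polynomial space. For hardness, start from a Boolean circuit that computes one step of a machine with polynomially bounded tape. Store each bit together with its negation. By De Morgan's laws, the step becomes a monotone program $F$. So it is $\PSPACE$-hard to find the first coordinate of $F^f(a)$ when $f$ is given in binary.

Repeat the sketch of Lemma~\ref{lem:bus} with a period $m$ in both directions, where $m$ exceeds its diameter. The configuration of Theorem~\ref{thm:sim} then descends to the torus of side $N=\lambda m$, where it has exactly one unstable site. Parallel update commutes with this projection. Ask whether $\lambda r$ topples at time $\ell+fMp$.
\end{proof}

\subsection{Duration}\label{ss:duration}

To read the output from the duration, we send it down a long wire and arrange for everything else to stop first.

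Take the skeleton used for Theorem~\ref{thm:P}(i), translated so that the register $r$ is at the origin. It lies in $[-n_0,0]\times[-n_0,n_0]$ for some polynomially bounded $n_0$. The span is at least $M$, so $p\ge1000M$. Put
\[
n_1=n_0+2M+12,\qquad A=7n_1+3 .
\]
For an integer $\Lambda>A$ to be chosen later, add a \emph{tail} to the skeleton. It consists of the sites $(i,0)$ with $1\le i\le\Lambda$. We treat them as interior sites of a second wire leaving $r$, so they have phases $\ell+i$ and values $x_k(r)$. Let $z=(\Lambda,0)$.

Property (S3), the increments \eqref{eq:incr} and the bound \eqref{eq:range} still hold. For \eqref{eq:range}, note that $(i,0)$ is at distance at least $i$ from the old skeleton. Define $\tau$ in the bulk, and then $\sigma$, $s$ and $\theta$, from the enlarged skeleton. Lemmas~\ref{lem:phase}, \ref{lem:legal} and~\ref{lem:exact} hold with the same proofs.

Consider the finite set of events
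\[
\Ev=\{(v,k): s(v,k)+|v-z|\le s(z,M)\},\qquad\text{where } s(z,M)=\ell+\Lambda+Mp .
\]
It is closed under taking prerequisites and earlier events at the same site, and it contains the first event at the root. Let $K(v)$ be the number of its events at $v$. Set
\[
\sigma'=\sigma\cdot\one\{K>0\},\qquad \eta=\sigma'+\Delta K .
\]
Then $\sigma'$ has finite support, and it is a stable configuration plus one grain.

\begin{lemma}\label{lem:residue}
We have $\eta\le8$ everywhere, and $\eta(v)\le2$ when $\|v\|>n_1$.
\end{lemma}

\begin{proof}
Since $\Ev$ is closed under prerequisites, $K$ differs by at most $1$ between neighbors. This gives the first bound.

Let $d(v)$ be the distance from $v$ to the tail. We claim that
\begin{equation}\label{eq:K}
K(v)=\max\{0,\,M+1-d(v)\}\qquad\text{if }\|v\|\ge n_1 .
\end{equation}
Suppose first that $d(v)\le M+1$. Then the first coordinate $v_1$ is at least $n_1$. The old skeleton contributes at least $Dv_1-2$ to \eqref{eq:bulk}, and this exceeds $\ell+v_1+D(M+1)$. So the minimum is attained on the tail, and
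\begin{equation}\label{eq:tautail}
\tau(v)=\ell+\min\{v_1,\Lambda\}+D\,d(v).
\end{equation}
This formula also holds on the tail itself. It gives
\[
s(v,k)+|v-z|=\ell+\Lambda+(p-6)d(v)+kp .
\]
As $6d(v)<p$, the event $(v,k)$ is in $\Ev$ exactly when $k\le M-d(v)$.

Suppose next that $d(v)\ge M+2$, and let $c$ attain the minimum in \eqref{eq:bulk}. Whether $c$ is on the tail or in the old skeleton, we have $|v-c|\ge M+2$ and $\tau(c)+|c-z|\ge\Lambda-2$. Therefore
\[
s(v,0)+|v-z|\ge\Lambda-2+(p-8)(M+2)>s(z,M),
\]
and $K(v)=0$. This proves \eqref{eq:K}.

Now let $\|v\|>n_1$. If $K(v)=0$, then at most two neighbors of $v$ have $K=1$ and the others have $K=0$, so $\eta(v)\le2$. If $K(v)>0$, then
\[
\eta(v)=\sum_{w\sim v}\bigl(\one\{\tau(w)>\tau(v)\}+K(w)-K(v)\bigr).
\]
By \eqref{eq:K} and \eqref{eq:tautail}, a term equals $1$ if $d(w)<d(v)$, or if $d(w)=d(v)$ and $w$ is to the right of $v$. All other terms vanish. At most two neighbors qualify.
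\end{proof}

The rest of the argument uses a one-dimensional least action bound, as in \cite{FLP}.

\begin{proof}[Proof of Theorem~\ref{thm:P}\textup{(ii)}]
Let $T'$ denote the toppling times of $\sigma'$. The proof of legality in Lemma~\ref{lem:legal} uses only prerequisites and their earlier events. So the restriction of $\theta$ to $\Ev$ is legal for $\sigma'$. By Lemma~\ref{lem:compare}(i) and (ii),
\[
T(E)\le T'(E)\le\theta(E)\qquad(E\in\Ev).
\]
The event $(z,M)$ is controlled, so Lemma~\ref{lem:exact} gives
\begin{equation}\label{eq:last}
T'(z,M)=\theta(z,M)=\ell+\Lambda+Mp+2\bigl(1-x_M(r)\bigr).
\end{equation}

No event $E\in\Ev$ is later than this. If $E$ is at distance at least $2$ from $z$, then $\theta(E)\le s(E)+2\le s(z,M)$. If $E$ is at a neighbor of $z$, then it is a prerequisite of $(z,M)$ or an earlier event at that neighbor, and Lemma~\ref{lem:legal} applies. If $E$ is at $z$, the claim is clear.

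We now bound the topplings that are not in $\Ev$. Let $\varphi\colon\Z\to\N$ be the even function that vanishes for $|i|\ge A$ and has second differences
\[
\varphi(i-1)-2\varphi(i)+\varphi(i+1)=
\begin{cases}-6&\text{if }|i|\le n_1,\\ 1&\text{if }n_1<|i|\le A.\end{cases}
\]
It exists because $A-n_1=3(2n_1+1)$, and it satisfies $\varphi\le A^2$. By Lemma~\ref{lem:residue}, the configuration $\sigma'+\Delta g$ is stable both for $g(v)=K(v)+\varphi(v_1)$ and for $g(v)=K(v)+\varphi(v_2)$. By Lemma~\ref{lem:compare}(iii), a site with $\|v\|\ge A$ topples only in events of $\Ev$, and every other site topples at most $K(v)+A^2$ times.

Every event of $\Ev$ with $\|v\|\le A$ has
\[
\theta\le t_1:=\ell+Mp+A+2 .
\]
So the square $\{\|v\|<A\}$ sees at most $B:=4A^2(t_1+1+A^2)$ topplings in all, and it receives no grains from outside after time $t_1$. From then on, once it is stable it stays stable. Hence it has no topplings after time $t_1+B$.

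The numbers $t_1$ and $B$ are polynomially bounded and do not depend on $\Lambda$. Choose $\Lambda=t_1+B+1$. Then the last toppling of the avalanche occurs at the time \eqref{eq:last}. The configuration at time $\ell+\Lambda+Mp+1$ is stable if and only if $x_M(r)=1$.

Finally, $\sigma'$ is computable in logarithmic space, and all toppling sites lie inside a box of side $O(\Lambda)$.
\end{proof}

\section{The whole plane}\label{s:plane}

In this section we prove Theorem~\ref{thm:universal}. Each register may now have its own root, so masks can be placed in any face of the drawing. That allows signals to cross, by the traffic light method of \cite{GM15}.

\begin{lemma}[Crossing]\label{lem:cross}
There is a planar circuit fragment with inputs $X,Y$ and outputs $X',Y'$, in this cyclic order, such that
\[
X'(k)=X(k-2),\qquad Y'(k)=Y(k-2)\qquad\text{for all even }k\ge2 .
\]
The values $X'(0)$ and $Y'(0)$ are initial bits of two of its registers, and every path from an input to an output passes through a register.
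\end{lemma}

\begin{proof}
Pass $Y$ through one register. Using two masks of period $2$, two AND gates and an OR gate, form the stream
\[
Z(k)=\begin{cases}X(k)&\text{if $k$ is even,}\\ Y(k-1)&\text{if $k$ is odd.}\end{cases}
\]
Pass $Z$ through a register and a copy gate. One copy is $Y'(k)=Z(k-1)$. The other passes through a further register and becomes $X'(k)=Z(k-2)$. The fragment is a tree with two loops attached, and the two outputs can leave it in either order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We may assume that $|\Sigma|\ge2$. Represent each cell of $\mathcal A$ by the indicator bits of its possible states. Each new indicator is an OR of ANDs of old indicators in nearby cells. For a state that is never produced, use the AND of two different indicators of one cell.

This gives a doubly periodic circuit, with one \emph{state register} for each cell and each state. Add copy gates, and put exactly one register on each connection between two gates. Pad with further copy gates so that every path from one state register to the next takes the same number $H$ of cycles. If the state registers start with the encoding of $c$, then in cycle $fH$ they hold the encoding of $\mathcal A^f(c)$. The other initial bits do not matter, and we set them to $0$.

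Draw this circuit periodically, so that each crossing involves two distinct connections and each connection has at most $q$ crossings, where $q\ge1$. Replace every register by $2q$ registers in series, and give its initial bit to the last of them. This is the slowdown transformation of \cite{LS}. Cycle $2qk$ of the new circuit reproduces cycle $k$ of the old one.

Group the registers on each connection into $q$ consecutive pairs. At each crossing, replace one pair from each of the two connections by the fragment of Lemma~\ref{lem:cross}. In even cycles, each old gate and the output of each pair keep their values. The result is a doubly periodic planar circuit. Its paths without registers have bounded length, so it has a bounded periodic rank function.

Attach a short ignition path with its own root to each register. We now have a doubly periodic plane graph of maximum degree three. After a dilation, its edges can be replaced periodically by disjoint lattice paths. This gives a sketch of bounded span, with some period $L_0$.

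Apply Theorem~\ref{thm:sim}, and put $L=\lambda L_0$ and $Q=2qHp$. Let $r_a$ be the site of the register that holds the indicator of state $a$ for cell $0$. Parts (iii) and (ii) of that theorem give the two required properties.

For the last assertion, let $\mathcal A$ simulate a universal Turing machine along one row of an otherwise blank plane. When the machine halts, let a special state $a$ spread in all directions. The blank plane is encoded by a doubly periodic sandpile, and each input gives a computable finite modification of it. The machine halts if and only if $r_a$ topples at some time in $\ell+Q\N$.
\end{proof}

\section{Concluding remarks}

We close with three problems that the construction suggests.

\subsection{Few topplings}
In Theorem~\ref{thm:P}, the wire that carries the computation topples once for every gate of the simulated circuit.

\begin{question}
Is timed prediction $\PP$-complete for avalanches in which each site topples a bounded number of times?
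\end{question}

\subsection{Directed neighborhoods}
Lemma~\ref{lem:exact} relies on the fact that two neighbors wait for each other. This can fail when grains cross an edge in only one direction.

\begin{question}
For which of the directed neighborhoods studied in \cite{CP} can the lag simulate a circuit?
\end{question}

\subsection{Stable backgrounds}
The periodic sandpile in Theorem~\ref{thm:universal} has unstable sites in every period.

\begin{question}
Is timed prediction along an arithmetic progression still undecidable for finite modifications of a \emph{stable} doubly periodic sandpile on $\Z^2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BTW} P.~Bak, C.~Tang and K.~Wiesenfeld, \emph{Self-organized criticality: an explanation of $1/f$ noise}, Phys. Rev. Lett. \textbf{59} (1987), 381--384.

\bibitem{BG} V.~C.~Barbosa and E.~Gafni, \emph{Concurrency in heavily loaded neighborhood-constrained systems}, ACM Trans. Program. Lang. Syst. \textbf{11} (1989), 562--584.

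\bibitem{BLS} A.~Bj\"orner, L.~Lov\'asz and P.~W.~Shor, \emph{Chip-firing games on graphs}, European J. Combin. \textbf{12} (1991), 283--291.

\bibitem{Cairns} H.~Cairns, \emph{Some halting problems for abelian sandpiles are undecidable in dimension three}, arXiv:1508.00161.

\bibitem{CL} S.~H.~Chan and L.~Levine, \emph{Abelian networks IV. Dynamics of nonhalting networks}, arXiv:1804.03322.

\bibitem{CLP} P.~Concha-Vega, A.~Loubi\`ere and K.~Perrot, \emph{Non-uniform and weighted crossing gates in two-dimensional sandpiles}, arXiv:2606.26943.

\bibitem{CP} P.~Concha-Vega and K.~Perrot, \emph{Timed prediction problem for sandpile models}, Cellular Automata and Discrete Complex Systems (AUTOMATA 2025), Lecture Notes in Comput. Sci., Springer.

\bibitem{FLP} A.~Fey, L.~Levine and Y.~Peres, \emph{Growth rates and explosions in sandpiles}, J. Stat. Phys. \textbf{138} (2010), 143--159.

\bibitem{FP} E.~Formenti and K.~Perrot, \emph{How hard is it to predict sandpiles on lattices? A survey}, arXiv:1909.12150.

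\bibitem{GG} A.~Gajardo and E.~Goles, \emph{Crossing information in two-dimensional sandpiles}, Theoret. Comput. Sci. \textbf{369} (2006), 463--469.

\bibitem{Gold} L.~M.~Goldschlager, \emph{The monotone and planar circuit value problems are log space complete for P}, SIGACT News \textbf{9} (1977), no.~2, 25--29.

\bibitem{GM97} E.~Goles and M.~Margenstern, \emph{Universality of the chip-firing game}, Theoret. Comput. Sci. \textbf{172} (1997), 121--134.

\bibitem{GMRRW} E.~Goles, A.~Modanese, M.~R\'ios-Wilson, D.~Ruiz-Tala and T.~Worsch, \emph{Embedding arbitrary Boolean circuits into fungal automata with arbitrary update sequences}, arXiv:2602.19477.

\bibitem{GM15} E.~Goles and P.~Montealegre, \emph{The complexity of the majority rule on planar graphs}, Adv. in Appl. Math. \textbf{64} (2015), 111--123.

\bibitem{LS} C.~E.~Leiserson and J.~B.~Saxe, \emph{Retiming synchronous circuitry}, Algorithmica \textbf{6} (1991), 5--35.

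\bibitem{MW} A.~Modanese and T.~Worsch, \emph{Embedding arbitrary Boolean circuits into fungal automata}, LATIN 2022, Lecture Notes in Comput. Sci., Springer.

\bibitem{MR} P.~Montealegre and M.~R\'ios-Wilson, \emph{The two-dimensional majority rule is P-complete}, arXiv:2610.04311.

\bibitem{MN} C.~Moore and M.~Nilsson, \emph{The computational complexity of sandpiles}, J. Stat. Phys. \textbf{96} (1999), 205--224.

\end{thebibliography}

\end{document}
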